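\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theo]{Definition}

\newcommand{\GaA}{\Gamma_{\!A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dep}{\operatorname{dp}}
\newcommand{\mmod}{\operatorname{mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Composites of irreducible maps]{\sc The depth of a composite of irreducible maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a finite dimensional algebra over an algebraically closed field, a composite of $n$ irreducible maps between indecomposable modules which lies in $\rad^{n+1}$ is shown to lie in $\rad^{n+3}$. This solves a problem of Chaio, Guazzelli and Suarez. More precisely, such a composite lies in $\rad^{n+c}$, where $c$ is the least length of an oriented cycle in the Auslander-Reiten quiver through one of the modules involved. We also locate the composites of depth exactly $n+3$.
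\end{abstract}

\maketitle

\section*{Introduction}

The position of a map in the radical filtration of a module category is measured by its depth, the supremum of the $m$ for which it lies in $\rad^m$. The irreducible maps between indecomposable modules are those of depth one, but depth is not additive under composition. Igusa and Todorov proved that a composite of $n$ irreducible maps along a sectional path has depth $n$; see \cite{IT}. Along other paths, the composite may be non-zero and of larger depth. This phenomenon was analysed for $n=2$ in \cite{CCT}, and for arbitrary $n$ by means of coverings in \cite{CLT}; a recent survey is \cite{CC2}.

\medskip

In all the known examples, the depth exceeds $n$ by at least three if it exceeds $n$ at all. Alvares and Coelho showed that this is always so for $n=2$; see \cite{AC}. The case $n=3$ is due to Chaio; see \cite{Cha}. Whether it is so for every $n$ is a problem of Chaio, Guazzelli and Suarez; see \cite{CGS} and, for the formulation used here, the introduction of \cite{CC1}. Chust and Coelho showed in \cite{CC1} that every depth $\ge n+3$ occurs, so that only $n+1$ and $n+2$ remained undecided. For paths which are minimal, in the sense that both subpaths of length $n-1$ have composites of depth $n-1$, all depths $\ge n+4$ are realized in \cite{CGS} for $n\ge 3$, and the depth $n+3$ is excluded there for string algebras when $n=3$.

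\medskip

We solve the problem for all finite dimensional algebras over an algebraically closed field, which is the setting of \cite{CC1}. The gap turns out to be governed by oriented cycles. If a composite of $n$ irreducible maps has depth $n+e$ with $0<e<\infty$, then $e\ge 3$, and one of its modules lies on an oriented cycle of length at most $e$ in the Auslander-Reiten quiver; see Theorem \ref{main}. The obstacle is that an irreducible map can be perturbed along a sectional bypass, which may be as short as two arrows, and our main step is to show that such a perturbation never revives a vanishing composite. We deduce that a non-zero composite of $n$ irreducible maps between directing modules has depth $n$. Finally, by studying the oriented cycles of length three, we exclude the depth $n+3$ for minimal paths over every algebra and for every $n\ge 3$; see Theorem \ref{three}. With the examples of \cite{CGS, CC1}, this determines all possible depths, for arbitrary paths as well as for minimal ones.

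\section{Preliminaries}

We fix an algebraically closed field $k$ and a finite dimensional $k$-algebra $A$. Modules are finite dimensional, maps are composed from right to left, and $\ell(M)$ is the length of $M$. Let $\rad$ be the radical of $\mmod A$, and $\rad^\infty$ the intersection of its powers. As in \cite[(1.2)]{Liu}, the \emph{depth} $\dep(f)$ of a map $f$ is the supremum of the $m$ with $f\in\rad^m$; in particular $\dep(0)=\infty$. The spaces $\gr_m(M,N)=\rad^m(M,N)/\rad^{m+1}(M,N)$ form a graded category, and $\Irr=\gr_1$. The class of a composite $f$ of $m$ irreducible maps in $\gr_m$ is written $\bar f$.

\medskip

Our reference for Auslander-Reiten theory is \cite{ARS}. The Auslander-Reiten quiver $\GaA$ has one arrow $M\to N$ whenever $\Irr(M,N)\ne 0$. Its \emph{multiplicity} is $\dim\Irr(M,N)$, and it is \emph{simple} if this number is one. Minimal left and right almost split maps are called \emph{source} and \emph{sink} maps. We put $\tau M=0$ if $M$ is projective. Recall that the two ends of an arrow have different lengths. Recall also the following rule.

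\begin{itemize}
\item[$(*)$] For $M$ indecomposable, $\tau$ induces a bijection, preserving multiplicities, from the non-projective indecomposable summands of the target of the source map of $M$ to the non-injective indecomposable summands of the domain of the sink map of $M$.
\end{itemize}

A path $U_0\to\cdots\to U_t$ in $\GaA$ is \emph{sectional} if $\tau U_{i+1}\ne U_{i-1}$ for $0<i<t$. An \emph{oriented cycle} is a closed path of positive length. An indecomposable module is \emph{directing} if it lies on no cycle of non-zero radical maps between indecomposable modules. We collect the known results which will be needed.

\begin{Lemma}\label{known}
\begin{enumerate}
\item \cite{BS} If $U_0\to\cdots\to U_t=U_0$ is an oriented cycle in $\GaA$, then $\tau U_{i+1}=U_{i-1}$ for some $i\in\Z/t\Z$.
\item \cite{Hos} A component of $\GaA$ containing a module $M=\tau M$ is a homogeneous tube, or the Auslander-Reiten quiver of a block Morita equivalent to some $k[T]/(T^m)$.
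\item \cite[VI.1]{ARS} A component of $\GaA$ whose modules have bounded length is the Auslander-Reiten quiver of a block. In particular, it contains a projective module.
\item \cite[(1.5)]{Liu} An infinite sectional path passes through infinitely many modules.
\item \cite[Lemma 2, dualized]{Sko} A set of vertices of $\GaA$ such that $\Hom(\tau^-M,N)=0$ for all its members $M,N$ is finite.
\end{enumerate}
\end{Lemma}

\begin{Defn}
A path of irreducible maps
$$X_0\xrightarrow{f_1}X_1\to\cdots\to X_{n-1}\xrightarrow{f_n}X_n$$
between indecomposable modules is \emph{degenerate} if $\dep(f_n\cdots f_1)>n$. A \emph{sectional bypass} of an arrow $X\to Y$ is a sectional path $X=U_0\to\cdots\to U_t=Y$ with $t\ge 2$, $U_1\ne Y$ and $U_{t-1}\ne X$.
\end{Defn}

Degeneracy depends only on the classes $\bar f_j$. Bypasses were studied by Crawley-Boevey, Happel and Ringel, and the next lemma is a quantitative form of the main result of \cite{CHR}.

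\begin{Lemma}\label{bypass}
Let $X\to Y$ be an arrow in $\GaA$.
\begin{enumerate}
\item Assume that $\ell(X)<\ell(Y)$, and let $X=U_0\to\cdots\to U_m$ be a sectional path with $U_1\ne Y$. Then no $U_i$ is injective, and $\GaA$ has a path $Y\to\tau^-U_0\to\cdots\to\tau^-U_m$.
\item If a path of length $t\ge 2$ from $X$ to $Y$ is not a sectional bypass, then $X$ or $Y$ lies on an oriented cycle of length $t-1$.
\end{enumerate}
\end{Lemma}

\noindent{\it Proof.} (1) Put $Y_0=Y$, and suppose that there is an arrow $U_i\to Y_i$ with $\ell(U_i)<\ell(Y_i)$. Then $U_i$ is not injective, and we put $Y_{i+1}=\tau^-U_i$. If $i<m$, then $Y_i\ne U_{i+1}$ by hypothesis, so $\ell(U_i)+\ell(Y_{i+1})\ge\ell(Y_i)+\ell(U_{i+1})$. Thus the arrow $U_{i+1}\to Y_{i+1}$ increases length, and the induction continues.

(2) Let $U_0\to\cdots\to U_t$ be the path. The claim is clear if $U_1=Y$ or $U_{t-1}=X$. Otherwise the path is not sectional, and by duality we may assume that $\ell(X)<\ell(Y)$. Take the least $i$ with $\tau U_{i+1}=U_{i-1}$. By (1), we have the cycle
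$$Y\to\tau^-U_0\to\cdots\to\tau^-U_{i-1}=U_{i+1}\to\cdots\to U_t=Y,$$
whose length is $t-1$. \qed

\begin{Lemma}\label{length}
If $V_0\to V_1\to\cdots\to V_m$ is a sectional path with $m\ge1$ and $V_1$ projective, then $\ell(V_m)>\ell(V_0)$.
\end{Lemma}

\noindent{\it Proof.} Put $V_{m+1}=0$ and $c_i=\ell(V_i)-\ell(\tau V_{i+1})$. For $1\le i\le m$, the module $V_{i-1}\oplus\tau V_{i+1}$ is a summand of the domain of the sink map of $V_i$. This domain has length $\ell(V_i)+\ell(\tau V_i)$, or $\ell(V_i)-1$ if $V_i$ is projective. Hence $\ell(V_0)=c_0<c_1\le\cdots\le c_m=\ell(V_m)$. \qed

\medskip

A path of length $m$ consisting of simple arrows has a class in $\gr_m$, defined up to a non-zero scalar. Two such paths are \emph{equivalent} if their classes agree in this sense. For $q\in\{1,2\}$, we call a full subquiver of $\GaA$ a \emph{$q$-strip} if it satisfies the following conditions. Its vertices are distinct modules $M_i$, indexed by an interval of $\Z$ with at least $q+1$ elements. Its arrows are the $M_{i+1}\to M_i$ and the $M_i\to M_{i+q}$, and they are simple. Whenever $M_{i-1}$ and $M_{i+q}$ are defined, there is an almost split sequence
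$$0\to M_i\to M_{i-1}\oplus M_{i+q}\to M_{i+q-1}\to 0.$$
Each vertex of a $q$-strip lies on an oriented cycle of length $q+1$ in the strip.

\begin{Lemma}\label{strip}
In a $q$-strip, any two paths with the same end-points and the same length are equivalent.
\end{Lemma}

\noindent{\it Proof.} Let $h(j)$ and $h'(j)$ be the indices of the $j$-th vertices of the two paths; they are congruent modulo $q+1$. If $h\ne h'$, we may assume that $h>h'$ somewhere. The function $h$ enters a maximal interval on which $h>h'$ by a step $+q$, and leaves it by a step $-1$. So at some $j$ in this interval, a step $+q$ is followed by a step $-1$. As $h(j)-q-1\ge h'(j)$, the almost split sequence above allows us to lower $h(j)$ by $q+1$ and obtain an equivalent path. Now use induction on $\sum_j|h(j)-h'(j)|$. \qed

\medskip

We next recall, in a form suited to our purpose, the well-behaved functors of Riedtmann and Bongartz-Gabriel; see \cite{Rie, BG, CLT}. For $j\ge1$ and $M,N\in\GaA$, we choose sets $B_j(M,N)$ of irreducible maps whose classes form a basis of $\Irr(M,N)$. The choice is arbitrary if $j=1$ or $N$ is projective. Otherwise, the maps $g'_\nu:\tau N\to M_\nu$ belonging to the sets $B_{j-1}(\tau N,-)$ form a source map, and we let the sets $B_j(-,N)$ consist of the components $g_\nu:M_\nu\to N$ of its cokernel.

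Let $Q$ be the quiver with vertices $(M,j)$, where $M\in\GaA$ and $j\ge0$, having the elements of $B_j(M,N)$ as arrows $(M,j-1)\to(N,j)$. We call $j$ the \emph{level} of $(M,j)$. Let $F:kQ\to\mmod A$ be the evident functor from the path category. It annihilates the ideal $\cI$ generated by the \emph{mesh relations}
$$\rho(N,j)=\textstyle\sum_\nu g_\nu g'_\nu:(\tau N,j-2)\to(N,j),$$
where $N$ is not projective and $j\ge2$. The following result is essentially known; compare \cite{CLT}. We include the proof for this choice of $Q$.

\begin{Lemma}\label{mesh}
Let $Z,N\in\GaA$ and $i,j\ge0$.
\begin{enumerate}
\item Every map in $\rad^j(Z,N)$ is congruent modulo $\rad^{j+1}$ to $F(u)$ for some $u:(Z,i)\to(N,i+j)$ in $kQ$.
\item If $u:(Z,0)\to(N,j)$ satisfies $F(u)\in\rad^{j+1}$, then $u\in\cI$, and so $F(u)=0$.
\end{enumerate}
\end{Lemma}

\noindent{\it Proof.} Statement (1) holds because $\gr_0(Z,Z)=k$ and $\gr_j$ is spanned by products of classes of irreducible maps. Statement (2) is clear for $j\le1$, and we proceed by induction. Write $u=\sum g_\nu u_\nu$, where $(g_\nu)$ is the sink map given by $B_j(-,N)$. We have $F(u)=\sum g_\nu w_\nu$ with $w_\nu\in\rad^j$. If $N$ is projective, then $(g_\nu)$ is injective, so $F(u_\nu)=w_\nu$ and $u_\nu\in\cI$. Otherwise, there is a map $h:Z\to\tau N$ with $F(u_\nu)-w_\nu=g'_\nu h$. In particular, $g'_\nu h\in\rad^{j-1}$ for all $\nu$.

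Suppose that $e=\dep(h)<j-2$. Choose $v:(Z,0)\to(\tau N,e)$ with $h-F(v)\in\rad^{e+1}$. Each $g$ in $B_{e+1}(\tau N,-)$ is a linear combination of the $g'_\nu$ modulo $\rad^2$. Hence $F(gv)\in\rad^{e+2}$, and $F(gv)=0$ by induction. These maps $g$ form an injective source map, so $F(v)=0$, contrary to the definition of $e$.

Thus $h-F(v)\in\rad^{j-1}$ for some $v:(Z,0)\to(\tau N,j-2)$. Then $F(u_\nu-g'_\nu v)\in\rad^j$, so $u_\nu-g'_\nu v\in\cI$. Therefore $u\equiv\rho(N,j)v\equiv0$ modulo $\cI$. \qed

\medskip

We shall need a grading of $kQ$, which encodes the description of coverings by orbit graphs given in \cite{BG}. Consider the triples $(M,N,j)$, where $M\to N$ is an arrow of $\GaA$ and $j\ge 1$. Take the equivalence relation generated by $(M,N,j)\sim(\tau N,M,j-1)$, for $N$ non-projective and $j\ge2$. Since $\tau$ is injective, each class $[M,N,j]$ contains at most one triple with a given last entry. Let $\Pi$ be the free group on these classes. The \emph{weight} of an arrow $(M,j-1)\to(N,j)$ of $Q$ is $[M,N,j]^{(-1)^j}\in\Pi$, and the weight of a path is the product of the weights of its arrows, in the order of composition. Every path occurring in a mesh relation has weight $1$.

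\begin{Lemma}\label{weight}
Let $x,y$ be paths in $Q$ with the same starting level, the same length and the same weight. If $x$ lies over a sectional path of $\GaA$, then $x$ and $y$ pass through the same vertices, provided that their length is positive.
\end{Lemma}

\noindent{\it Proof.} The weights of consecutive arrows $(L,j-2)\to(M,j-1)\to(N,j)$ cancel only if $L=\tau N$. So the word given by $x$ is reduced. The word given by $y$ has the same length and the same value, and hence it is the same word. Each letter, together with its level, determines its triple. \qed

\section{Main results}

Our main tool is the following proposition. It says that degeneracy survives the replacement of an arrow by a sectional bypass.

\begin{Prop}\label{replace}
Let $X_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}X_n$ be a degenerate path, let $1\le r\le n$, and let $U_0\xrightarrow{s_0}\cdots\xrightarrow{s_{t-1}}U_t$ be a path of irreducible maps along a sectional bypass of $X_{r-1}\to X_r$. Then the path obtained on replacing $f_r$ by $s_0,\ldots,s_{t-1}$ is degenerate.
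\end{Prop}

\noindent{\it Proof.} Let $\alpha_j:(X_{j-1},j-1)\to(X_j,j)$ be the linear combination of arrows of $Q$ with $F(\alpha_j)\equiv f_j$ modulo $\rad^2$. By Lemma \ref{mesh}, $p=\alpha_n\cdots\alpha_1$ lies in $\cI$. We shall construct a linear map
$$D:kQ\big((X_0,0),(X_n,n)\big)\to\gr_{n+t-1}(X_0,X_n)$$
which vanishes on $\cI$ and sends $p$ to the class of the new composite.

\smallskip

\emph{Step 1. Translating the bypass.} Suppose that $U_i\to\cdots\to U_{i+t}$ is a sectional bypass of an arrow $U_i\to U_{i+t}$. If $U_i$ is not injective, put $U_{i+t+1}=\tau^-U_i$. There are arrows from $U_{i+1}$ and from $U_{i+t}$ to $U_{i+t+1}$. The path $U_{i+1}\to\cdots\to U_{i+t+1}$ is sectional since $U_i\ne U_{i+t-1}$. It is a sectional bypass since $U_{i+2}\ne\tau^-U_i$ and $U_{i+t}\ne U_{i+1}$. Dually, if $U_{i+t}$ is not projective, then $U_{i-1}=\tau U_{i+t}$ gives a sectional bypass $U_{i-1}\to\cdots\to U_{i+t-1}$.

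Starting from $i=0$, we obtain integers $1-r\le a\le0\le b\le n-r$ and a sectional path $U_a\to\cdots\to U_{b+t}$ with the following properties:
\begin{itemize}
\item $U_i\to\cdots\to U_{i+t}$ is a sectional bypass for $a\le i\le b$;
\item $\tau U_{i+t+1}=U_i$ for $a\le i<b$;
\item $a=1-r$ or $U_{a+t}$ is projective, and $b=n-r$ or $U_b$ is injective.
\end{itemize}

\smallskip

\emph{Step 2. Translating the maps.} For $a\le i\le b$, let $H_i$ be the span of the arrows $(U_i,r+i-1)\to(U_{i+t},r+i)$ of $Q$. Thus $\alpha_r\in H_0$. For $a\le i<b$, write
$$\rho(U_{i+t+1},r+i+1)=\textstyle\sum_\mu g_\mu g'_\mu+\sum_\nu e_\nu e'_\nu+\cdots,$$
where the first sum collects the terms through $U_{i+t}$, and the second those through $U_{i+1}\ne U_{i+t}$. The $g'_\mu$ form a basis of $H_i$, and the $e_\nu$ form a basis of $H_{i+1}$. We want linear forms $\lambda_i$ on $H_i$ and elements $\sigma_i\in\Irr(U_i,U_{i+1})$ such that
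\begin{equation}\label{rec}
\sigma_{i+t}=\textstyle\sum_\mu\lambda_i(g'_\mu)\,\bar g_\mu,\qquad \sigma_i=-\sum_\nu\lambda_{i+1}(e_\nu)\,\bar e'_\nu\qquad(a\le i<b).
\end{equation}
The $\bar g_\mu$ and the $\bar e'_\nu$ are bases of the corresponding spaces of irreducible maps. Hence \eqref{rec} determines either of the pairs $(\lambda_i,\sigma_i)$ and $(\lambda_{i+1},\sigma_{i+t})$ from the other. We may therefore start with $\sigma_i=\bar s_i$ for $0\le i<t$ and any $\lambda_0$ with $\lambda_0(\alpha_r)=1$, and solve \eqref{rec} recursively in both directions. Define $\delta_i:H_i\to\gr_t(U_i,U_{i+t})$ by $\delta_i(x)=\lambda_i(x)\,\sigma_{i+t-1}\cdots\sigma_i$. Then
\begin{equation}\label{cancel}
\textstyle\sum_\mu\bar g_\mu\,\delta_i(g'_\mu)+\sum_\nu\delta_{i+1}(e_\nu)\,\bar e'_\nu=\sigma_{i+t}\cdots\sigma_i-\sigma_{i+t}\cdots\sigma_i=0.
\end{equation}

\smallskip

\emph{Step 3. The map $D$.} Let $w_0$ be the common weight of the paths in $Q$ through $(X_0,0),\ldots,(X_{r-1},r-1)$. Define $w_i\in\Pi$, for $a\le i\le b$, by requiring that $w_{i+1}w_i^{-1}$ be the weight of the arrows $(U_i,r+i-1)\to(U_{i+1},r+i)$. Let $x=x_n\cdots x_1$ be a path in $Q$ from $(X_0,0)$ to $(X_n,n)$. Call $i\in[a,b]$ a \emph{crossing} of $x$ if $x_{r+i}\in H_i$ and $x_{r+i-1}\cdots x_1$ has weight $w_i$. Put
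$$D(x)=\sum_{i\text{ a crossing of }x}\bar x_n\cdots\bar x_{r+i+1}\;\delta_i(x_{r+i})\;\bar x_{r+i-1}\cdots\bar x_1.$$

We claim that $D(z\rho y)=0$ for every mesh relation $\rho=\rho(N,j)$ and all paths $y$ from $(X_0,0)$ to $(\tau N,j-2)$ and $z$ from $(N,j)$ to $(X_n,n)$. All terms of $\rho$ have the same weight. So a crossing at an arrow of $y$ or of $z$ is common to all terms of $z\rho y$, and its total contribution is zero because $F(\rho)=0$.

Put $i=j-1-r$. Suppose that some term has a crossing at its first arrow in $\rho$. Then $\tau N=U_i$ and $y$ has weight $w_i$. Moreover $i<b$, since $U_i$ is not injective and $r+i<n$. Suppose instead that some term has a crossing at its second arrow in $\rho$. Then $N=U_{i+t+1}$, and $i+1>a$, since $N$ is not projective and $j\ge2$. Hence $\tau N=U_i$, and $y$ has weight $w_i$ by the definition of $w_{i+1}$.

So there are no crossings inside $\rho$ unless $a\le i<b$, $\tau N=U_i$ and $y$ has weight $w_i$. If these conditions hold, then the crossings inside $\rho$ occur exactly at the arrows $g'_\mu$ and $e_\nu$ of Step 2, and their contributions cancel by \eqref{cancel}. This proves the claim. Consequently, $D(p)=0$.

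\smallskip

\emph{Step 4. Computing $D(p)$.} Let $x$ be a path occurring in $p$. Clearly $0$ is a crossing of $x$. Suppose that $i>0$ is another one. The part of $x$ between the levels $r-1$ and $r+i-1$ has weight $w_iw_0^{-1}$, and so has a path over $U_0\to\cdots\to U_i$ between these levels. Lemma \ref{weight} gives $U_1=X_r=U_t$, which is false. Suppose that $i<0$ is a crossing. Comparing in the same way the part of $x$ between the levels $r+i-1$ and $r-1$ with $U_i\to\cdots\to U_0$, we get $U_{i+1}=X_{r+i}=U_{i+t}$, which is false again. Thus $0$ is the only crossing, and
$$0=D(p)=\bar f_n\cdots\bar f_{r+1}\,\bar s_{t-1}\cdots\bar s_0\,\bar f_{r-1}\cdots\bar f_1.$$
This is the assertion. \qed

\medskip

We combine this with the expansion of a composite along a well-behaved functor, as used in \cite[(5.1)]{CLT}.

\begin{Lemma}\label{expand}
Let $X_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}X_n$ be a degenerate path with composite $f$, and let $m\ge1$. Assume that no $X_j$ lies on an oriented cycle of length less than $m$.
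\begin{enumerate}
\item We have $\dep(f)\ge n+m$. If $\rad^{m+1}(X_{j-1},X_j)=0$ for all $j$, then $f=0$.
\item If $\dep(f)=n+m$, then there exist $j$ and a path $\gamma$ of $m+1$ irreducible maps from $X_{j-1}$ to $X_j$ such that replacing $f_j$ by $\gamma$ gives a non-degenerate path. Moreover, $X_{j-1}$ or $X_j$ lies on an oriented cycle of length $m$.
\end{enumerate}
\end{Lemma}

\noindent{\it Proof.} Let $m'\ge1$. By Lemma \ref{mesh}(1), for any level $l$, the map $f_j$ is congruent modulo $\rad^{m'+1}$ to a linear combination of maps $F(\gamma_j)$. Here $\gamma_j$ starts at $(X_{j-1},l)$, and it is either the combination of arrows with class $\bar f_j$, or a path of length between $2$ and $m'$ ending over $X_j$. Expand $f_1$ from level $0$. In each term, expand $f_2$ from the level at which $\gamma_1$ ends, and so on. We find that, modulo $\rad^{n+m'}$, the map $f$ is a linear combination of maps $F(\gamma_n\cdots\gamma_1)$. This is an equality if $\rad^{m'+1}(X_{j-1},X_j)=0$ for all $j$.

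Suppose that, in some term, each $\gamma_j$ of length at least two lies over a sectional bypass. Applying Proposition \ref{replace} once for each of them, we see that the term is the composite of a degenerate path. It is then zero by Lemma \ref{mesh}(2). By Lemma \ref{bypass}(2), every path from $X_{j-1}$ to $X_j$ of length between $2$ and $m$ is a sectional bypass. Taking $m'=m$, we obtain (1).

For (2), take $m'=m+1$. Some term has depth $n+m$. Being non-zero, it contains a factor $\gamma_j$ of length $m+1$ which does not lie over a sectional bypass. In view of the depth, the other factors have length one. The last assertion follows from Lemma \ref{bypass}(2). \qed

\medskip

We can now solve the problem stated in the introduction.

\begin{Theo}\label{main}
Let $A$ be a finite dimensional algebra over an algebraically closed field, and let $X_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}X_n$ be irreducible maps between indecomposable modules such that $f=f_n\cdots f_1$ lies in $\rad^{n+1}$. Let $c$ be the least length of an oriented cycle in $\GaA$ through one of the $X_j$, with $c=\infty$ if there is none. Then $f\in\rad^{n+c}$, and $f\in\rad^\infty$ if $c=2$. In every case,
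$$f_n\cdots f_1\in\rad^{n+3}.$$
\end{Theo}

\noindent{\it Proof.} Lemma \ref{expand}(1) applies to every integer $m\le c$, which gives $f\in\rad^{n+c}$. As $\GaA$ has no loops, it remains to treat the case $c=2$. As in \cite{AC}, we use Hoshino's theorem. By Lemma \ref{known}(1) and (2), the component containing the $X_j$ is a $1$-strip. A path from $X_0$ to $X_n$ of length at least $n$ has length $n+2e$ with $e\ge0$. By Lemma \ref{strip}, it is equivalent to the given path followed by $e$ cycles of length two, so its class is zero. Hence $\gr_m(X_0,X_n)=0$ for all $m\ge n$, and $f\in\rad^\infty$. \qed

\medskip

\noindent{\sc Remark.} For all $n\ge2$ and $e\ge3$, there is a representation-finite string algebra with a composite of $n$ irreducible maps of depth $n+e$; see \cite{CC1}. Thus the finite depths of composites of $n\ge2$ irreducible maps are exactly $n$ and the integers $\ge n+3$.

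\medskip

\noindent{\sc Example.} Short bypasses do occur on minimal degenerate paths, so Proposition \ref{replace} is really needed. Let $A$ be given by two arrows $\alpha,\beta:3\to2$ and an arrow $\gamma:2\to1$, with the relation $\gamma\beta=0$. Then $\rad P_3=P_2\oplus S_2$, and there are almost split sequences
$$0\to S_1\to P_2\to S_2\to0,\qquad 0\to P_2\to S_2\oplus P_3\to M\to0.$$
The path $S_1\to P_2\to P_3\to M$ is degenerate, because $S_1$ is not a composition factor of $M$. By Lemma \ref{mesh}, its proper subpaths are not degenerate. Its middle arrow has the sectional bypass $P_2\to S_2\to P_3$, whose composite has depth two.

\medskip

For directing modules, the conclusion is stronger. The following result applies, for instance, to preprojective and preinjective components and to the connecting components of tilted algebras.

\begin{Theo}\label{directing}
A non-zero composite of $n$ irreducible maps between directing modules has depth $n$.
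\end{Theo}

\noindent{\it Proof.} Directing modules lie on no oriented cycle of $\GaA$, and the Hom-spaces are finite dimensional. By Lemma \ref{expand}(1), it suffices to show that $\rad^\infty(X,Y)=0$ for every arrow $X\to Y$ between directing modules. Suppose not. By duality, we may assume that $\ell(X)<\ell(Y)$. Factoring through source maps, we obtain an infinite path $X=U_0\to U_1\to\cdots$ with $\rad^\infty(U_i,Y)\ne0$ for all $i$; compare \cite[(1.1)]{Liu}. As $Y$ is directing, $U_1\ne Y$.

If the path is not sectional, take the least $i$ with $\tau U_{i+1}=U_{i-1}$. Lemma \ref{bypass}(1) gives a path from $Y$ to $U_{i+1}$, and hence a cycle through $Y$. So the path is sectional. By the same lemma, there is a path from $Y$ to each $\tau^-U_i$. Since $Y$ is directing, $\Hom(\tau^-U_i,U_j)=0$ for all $i,j$. This contradicts Lemma \ref{known}(4) and (5). \qed

\medskip

We turn to the composites of depth exactly $n+3$. By Lemma \ref{known}(1), an oriented cycle of length three has the form $\tau Z\to M\to Z\to\tau Z$. The next two lemmas describe $\GaA$ near an arrow $Z\to\tau Z$. In their proofs, a \emph{summand} is an indecomposable direct summand, and summands are counted with multiplicities.

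\begin{Lemma}\label{nonper}
Let $Z\to\tau Z$ be an arrow with $\tau^3Z\ne Z$. Up to duality, $Z$ belongs to a $2$-strip $\cC$ which is closed under successors in $\GaA$ and has the following property: every arrow $K\to M$ with $K\notin\cC$ and $M\in\cC$ is simple, and it is the only arrow starting at $K$.
\end{Lemma}

\noindent{\it Proof.} Write the $\tau$-orbit of $Z$ as $(Z_i)$, with $Z_{i+1}=\tau^-Z_i$ and $i$ in a maximal interval $\Omega$ of $\Z$. Put $Z_i=0$ for $i\notin\Omega$, and $\ell_i=\ell(Z_i)$. Translating the given arrow yields arrows $Z_{i+1}\to Z_i$ and $Z_i\to Z_{i+2}$ whenever both ends are non-zero. Since the orbit does not have period three, the source map of $Z_i$ has a target of the form $Z_{i-1}\oplus Z_{i+2}\oplus E_i$. Put $e_i=\ell(E_i)$. Then
\begin{align}
e_i&=\ell_i+\ell_{i+1}-\ell_{i-1}-\ell_{i+2}&&(i,i+1\in\Omega),\label{e}\\
e_{i-1}+e_i&=2\ell_i-\ell_{i-2}-\ell_{i+2}&&(i-1,i+1\in\Omega).\label{ee}
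\end{align}
So the sequences $(\ell_{2j})$ and $(\ell_{2j+1})$ are concave. If $\Omega=\Z$, they are constant, being positive. This is impossible because of the arrows $Z_i\to Z_{i+2}$. By duality, we may assume that $Z_0$ is projective, so that $\Omega=[0,d]$ or $\Omega=[0,\infty)$. Write $\rad Z_0=Z_1\oplus E_{-1}$.

By $(*)$, the summands of the $E_i$ fall into \emph{chains} $W_a,W_{a+1},\ldots$, where $W_i$ is a summand of $E_i$ and $\tau W_{i+1}=W_i$. A chain starts at $a=-1$ or with a projective module. If it is finite, it ends at $b=d$ or with an injective module, and $b\ne-1$. Also $a\ne d$. For $i,i+1\in\Omega$, we read off from \eqref{e} and \eqref{ee} the following facts.
\begin{itemize}
\item[(a)] If $W_i$ is projective, then $e_i>\ell_i$, so $\ell_{i+1}>\ell_{i-1}+\ell_{i+2}$.
\item[(b)] If $W_i$ is injective, then $e_i>\ell_{i+1}$, so $\ell_i>\ell_{i-1}+\ell_{i+2}$.
\item[(c)] If $i\ge1$ and a chain contains $W_{i-1}$ and $W_i$, then $e_{i-1}+e_i\ge\ell_i$, so $\ell_i\ge\ell_{i-2}+\ell_{i+2}$.
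\end{itemize}
If $\Omega$ is infinite, concavity gives $\ell_{i+2}>\ell_i$ for all $i\ge0$. Then (b) and (c) rule out all chains, and the $Z_i$ form a component of $\GaA$ which is a $2$-strip.

Assume that $\Omega=[0,d]$. We have $\ell_0>\ell_1$, and \eqref{e} propagates this to $\ell_{2j}>\ell_{2j+1}$ for $0\le 2j<d$. So no $Z_{2j+1}$ is injective, and $d$ is even. Dually, $\ell_{2j}>\ell_{2j-1}$ for $0<2j\le d$. By (a) and (b), each chain starts at an odd index and ends at an even one. It therefore consists of pairs $(W_{i-1},W_i)$ with $i$ even.

Let $i$ be even with $0<i<d$. Then $\ell_i<2\ell_{i-2}$: this follows from concavity if $i>2$, and from $\ell_2\le\ell_0+\ell_1$ if $i=2$. Dually, $\ell_i<2\ell_{i+2}$. By (c), no chain contains $W_{i-1}$ and $W_i$. Thus a chain is $(W_{-1},W_0)$ or $(W_{d-1},W_d)$, or else $d=2$ and it is $(W_{-1},W_0,W_1,W_2)$. In the last case $\ell(W_0)\ge\ell_0-\ell(W_{-1})>\ell_1$, and dually $\ell(W_1)>\ell_1$. This contradicts $e_0+e_1=2\ell_1$.

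A chain of the first kind forces $\ell_0>\ell_2$ by (b), and one of the second kind forces $\ell_d>\ell_{d-2}$ by (a). By concavity, they cannot both occur. Some chain exists, as $e_0+\cdots+e_{d-1}=\ell_1+\ell_{d-1}$. By duality, we may assume that all chains are of the first kind. Then $E_i=0$ for $1\le i\le d$. In particular, $\ell_d=\ell_{d-1}+1$, and $\ell_{i-1}-\ell_i=\ell_{i+1}-\ell_{i+2}$ for $0<i<d$. It follows that
$$\ell_2=\ell_1+1,\qquad \ell_0-\ell_1=\ell_d\le\ell_2,\qquad e_0=\ell_0-1\le2\ell_1.$$
Each summand of $E_0$ is injective, and hence longer than $Z_1$. So $W=E_0$ is indecomposable, and $K=E_{-1}=\tau W$ has length $\ell_d-1$. In the almost split sequence $0\to K\to Z_0\oplus H\to W\to0$, we have $\ell(H)=\ell_d-2<\ell_1$. A summand $H'$ of $H$ would give a sectional path $H'\to W\to Z_1$, contrary to the dual of Lemma \ref{length}. Thus $H=0$, $\ell_d=2$ and $W/\soc W=Z_1$.

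The arrow $K\to Z_0$ is therefore simple, and it is the only arrow starting at $K$. Hence $K$ is none of the $Z_i$, and neither is $W=\tau^-K$. The modules $M_{-1}=W$ and $M_i=Z_i$, for $0\le i\le d$, form a $2$-strip closed under successors. The only arrow entering it is $K\to Z_0$. \qed

\begin{Lemma}\label{per}
Let $Z\to\tau Z$ be an arrow with $\tau^3Z=Z$. Up to duality, there are distinct indecomposable modules $Z_0,Z_1,Z_2,P,W,K,L$, the first three forming the $\tau$-orbit of $Z$, and almost split sequences
\begin{gather*}
0\to Z_2\to Z_1\to Z_0\to0,\qquad 0\to K\to P\to L\to0,\\
0\to Z_0\to Z_2\oplus P\to Z_1\to0,\qquad 0\to Z_1\to Z_0\oplus W\to Z_2\to0,\\
0\to P\to Z_1\oplus L\to W\to0.
\end{gather*}
Moreover, $P$ is projective with $\rad P=Z_0\oplus K$, the module $W$ is injective with $W/\soc W=Z_2$, and there is no arrow $L\to K$.
\end{Lemma}

\noindent{\it Proof.} Write the orbit as $(Z_i)_{i\in\Z/3\Z}$ with $Z_{i+1}=\tau^-Z_i$. There are arrows $Z_{i+1}\to Z_i$, so the lengths $\ell_i=\ell(Z_i)$ are distinct. Let $s$ be their sum. Define integers $l^q_i$, for $q\ge0$, by
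$$l^0_i=\ell_{i+1},\qquad l^1_i=\ell_i,\qquad l^{q+1}_i=l^q_i+l^q_{i+1}-l^{q-1}_{i+1}.$$
One finds that $l^2_i=s-2\ell_{i+2}$ and $l^{q+3}_i=l^q_i$. So, for each $q$, the three numbers $l^q_i$ are distinct and have sum $s$. The almost split sequence starting at $Z_i$ has middle term $Z_{i+2}\oplus E_i$ with $\ell(E_i)=l^2_i$.

We claim that some $E_i$ is zero. Suppose not, so that all the $l^q_i$ are positive. Put $M^0_i=Z_{i+1}$ and $M^1_i=Z_i$. Assume that, for some $r\ge1$, we have indecomposable modules $M^q_i$ of length $l^q_i$, for $0\le q\le r$, with the following properties. First, $\tau^-M^q_i=M^q_{i+1}$. Second, for $1\le q<r$, the almost split sequence starting at $M^q_i$ has middle term $M^{q-1}_{i+1}\oplus M^{q+1}_i$. Such modules cannot exist for all $q$, by Lemma \ref{known}(3), so we may suppose that the system cannot be extended beyond $r$. Write $M_i=M^r_i$ and $m_i=l^r_i$. The almost split sequence starting at $M_i$ has middle term $M^{r-1}_{i+1}\oplus E'_i$ with $\ell(E'_i)=l^{r+1}_i$.

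By $(*)$, the summands of $E'_0,E'_1,E'_2$, whose total length is $s$, fall into cycles and chains under $\tau$. Two consecutive members $Y_{i-1},Y_i$, summands of $E'_{i-1}$ and $E'_i$ respectively, satisfy $\ell(Y_{i-1})+\ell(Y_i)\ge m_i$. So a cycle with $3u$ members has total length at least $us/2$, with equality only if its members have no neighbours other than the $M_i$. A chain $Y_0,\ldots,Y_b$, after a rotation of the indices, has $Y_0$ projective and $Y_b$ injective. Thus $\ell(Y_0)>m_0$ and $\ell(Y_b)>m_{b+1}$. We have $b\ge1$, since the radical and the socle factor of a projective-injective module have the same length, while $m_0\ne m_1$. The total length of the chain therefore exceeds $(m_0+\cdots+m_{b+1})/2\ge s/2$.

Two cycles, or one cycle with six members, would force equality, and so produce a finite component without projective modules. This contradicts Lemma \ref{known}(3). A single cycle with three members would extend the system. Hence there is exactly one chain and nothing else, and $b\le3$. We have $b\ge2$ as no $E'_i$ is zero, and $b\ne3$ as $\ell(E'_0)<m_0+m_1$. Thus $E'_i=Y_i$ for $i=0,1,2$, and we have almost split sequences
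$$0\to Y_0\to M_1\oplus G\to Y_1\to0,\qquad 0\to Y_1\to M_2\oplus G'\to Y_2\to0.$$
Here $\ell(G)=l^{r+2}_0$ and $\ell(G')=l^{r+2}_1$ are positive, and
$$\ell(G)+\ell(G')=l^{r+1}_1+l^{r+3}_0=\ell(Y_1)+m_0.$$
The arrows between the $M_i$ and the $Y_i$ are simple, so $M_1$ is not a summand of $G$, nor is $M_2$ a summand of $G'$. Apply Lemma \ref{length} to paths starting with $M_0\to Y_0$, and its dual to paths ending with $Y_2\to M_0$. We see that every summand of $G\oplus G'$ has length greater than $m_0$.

Let $G_1$ be a summand of $G$. It is not injective, for otherwise $\ell(G)>\ell(Y_1)$ and $\ell(G')>m_0$. So $\tau^-G_1$ is a summand of $G'$, and $\ell(G_1)+\ell(\tau^-G_1)\ge\ell(Y_1)$. This leaves no room for another summand, that is, $G=G_1$ and $G'=\tau^-G$. The almost split sequence starting at $G$ then has middle term $Y_1\oplus H$ with $\ell(H)=m_0$, and $Y_1$ is not a summand of $H$. A summand $H'$ of $H$ gives a sectional path $M_0\to Y_0\to G\to H'$, contrary to Lemma \ref{length}. The claim is proved.

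We may thus assume that $E_2=0$. Then $\ell_1=\ell_0+\ell_2$, $\ell(E_0)=2\ell_0$ and $\ell(E_1)=2\ell_2$. By duality, we may assume that $\ell_0>\ell_2$. By $(*)$, the summands of $E_0$ are projective, and so longer than $Z_0$, while those of $E_1$ are injective, and so longer than $Z_2$. Hence $P=E_0$ and $W=E_1$ are indecomposable. As $\ell_0\ne\ell_1$, the module $P$ is not injective, and $\tau^-P=W$.

The almost split sequence starting at $P$ has middle term $Z_1\oplus L$, where $\ell(L)=\ell_1<2\ell_0$ and $Z_1$ is not a summand of $L$. By Lemma \ref{length}, each summand of $L$ is longer than $Z_0$. So $L$ is indecomposable, and it is not projective since it is shorter than $P$. By $(*)$, $\rad P=Z_0\oplus K$ with $K=\tau L$ and $\ell(K)=\ell_0-1$. In the almost split sequence $0\to K\to P\oplus H\to L\to0$, we get $\ell(H)=\ell_2-1$. A summand $H'$ of $H$ would give a sectional path $H'\to L\to W\to Z_2$, contrary to the dual of Lemma \ref{length}. Thus $H=0$, $\ell_2=1$ and $W/\soc W=Z_2$.

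The seven modules are distinct, as one sees from their lengths, their $\tau$-orbits and the fact that $L\ne Z_1$. Finally, $L$ is injective, for otherwise $\tau^-L$ would be the unique immediate successor $Z_2$ of $W$, and $L=Z_1$. So $L/\soc L=W\oplus L'$ with $\ell(L')=\ell_0-2<\ell(K)$, and there is no arrow $L\to K$. \qed

\medskip

Our last result extends the theorem of \cite{CGS} on three irreducible maps over a string algebra to all algebras and all $n\ge3$.

\begin{Theo}\label{three}
Let $X_0\xrightarrow{f_1}\cdots\xrightarrow{f_n}X_n$ be irreducible maps between indecomposable modules.
\begin{enumerate}
\item If $\dep(f_n\cdots f_1)=n+3$, then, for some $0<i<n$, there is an almost split sequence $0\to X_{i-1}\to X_i\to X_{i+1}\to0$ with $X_i$ projective or injective.
\item If $n\ge3$, and $f_n\cdots f_1\in\rad^{n+1}$ while neither $f_n\cdots f_2$ nor $f_{n-1}\cdots f_1$ lies in $\rad^n$, then $f_n\cdots f_1\in\rad^{n+4}$.
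\end{enumerate}
\end{Theo}

\noindent{\it Proof.} (1) Let $p$ denote the given path. By Theorem \ref{main}, no $X_j$ lies on an oriented cycle of length two. By Lemma \ref{expand}(2), we can replace some $f_j$ by a path $\gamma$ of length four so as to obtain a non-degenerate path $p'$, and $X_{j-1}$ or $X_j$ lies on a cycle $\tau Z\to M\to Z\to\tau Z$. As the statement is self-dual, we may assume that the conclusion of Lemma \ref{nonper} or of Lemma \ref{per} holds as written.

Consider the situation of Lemma \ref{nonper}. Then $X_j,\ldots,X_n\in\cC$. If $X_{j-1}\in\cC$, then $\gamma$ lies in $\cC$. Otherwise, $\gamma$ starts with the simple arrow $X_{j-1}\to X_j$ and then stays in $\cC$. In both cases, Lemma \ref{strip} shows that the class of $p'$ is a scalar multiple of the class of $p$ followed by a cycle of length three. So it is zero, a contradiction.

We are therefore in the situation of Lemma \ref{per}. Let $\cD$ be the full subquiver on $Z_0,Z_1,Z_2,P,W,L$. Its arrows are simple. The only arrow entering $\cD$ is $K\to P$, which is simple and is the only arrow starting at $K$. Every arrow leaving $\cD$ starts at $L$. Each vertex of $\cD$ other than $L$ lies on a cycle of length three in $\cD$.

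Any two paths in $\cD$ with the same end-points and the same length are equivalent. Indeed, use the three almost split sequences with two middle terms to replace first every $P\to L\to W$ by $P\to Z_1\to W$, then every $Z_1\to W\to Z_2$ by $Z_1\to Z_0\to Z_2$, and then every $Z_0\to Z_2\to Z_1$ by $Z_0\to P\to Z_1$. Apart from its last arrow, the resulting path is a segment of
$$L\to W\to Z_2\to Z_1\to Z_0\to P\to Z_1\to Z_0\to P\to\cdots.$$
The path $Z_2\to Z_1\to Z_0$ has class zero, and hence so has $Z_0\to P\to Z_1\to Z_0$. Consequently, a path in $\cD$ has class zero if it starts at $L$ and has length at least five, or if it starts at $P$ and has length at least six.

One of $X_{j-1},X_j$ lies in $\cD\setminus\{L\}$. So the arrow $X_{j-1}\to X_j$ lies in $\cD$ or is $K\to P$. A path which leaves $\cD$ and returns contains a subpath $L\to\cdots\to K\to P$ of length at least three. If it has length four and starts in $\cD$, then it goes from $P$ to $P$, or from $L$ to one of $P,Z_1,L$. None of these pairs is joined by an arrow. Likewise, a cycle of length three at $P$ cannot leave $\cD$. Thus $\gamma$ lies in $\cD$, except possibly for an initial arrow $K\to P$.

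Let $\pi$ be the maximal subpath of $p$ which lies in $\cD$ and contains the vertex $X_j$, and let $m$ be its length. Up to a scalar, the class of $p'$ is obtained from $p$ on replacing $\pi$ by a path $\pi'$ in $\cD$ with the same end-points and of length $m+3$. If $\pi$ does not end at $L$, then it ends where $p$ does, and $\pi'$ is equivalent to $\pi$ followed by a cycle. This would make $p'$ degenerate. So $\pi$ ends at $L$. If $\pi$ starts at $L$, then $m\ge3$ and $\pi'$ has class zero, which is impossible. If $\pi$ starts where $p$ does, then $\pi'$ is equivalent to $\pi$ preceded by a cycle, which is impossible again. Hence $\pi$ starts at $P$ and is preceded in $p$ by $K\to P$. If $m>1$, then $m\ge4$ and $\pi'$ has class zero. Therefore $m=1$, and $p$ contains $K\to P\to L$.

(2) By Theorem \ref{main}, we only have to exclude the depth $n+3$. In that case, (1) gives an index $i$ with $f_{i+1}f_i\in\rad^3$, since the two arrows involved are simple. As $n\ge3$, one of $f_n\cdots f_2$ and $f_{n-1}\cdots f_1$ then lies in $\rad^n$, contrary to the hypothesis. \qed

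\medskip

\noindent{\sc Remark.} The bound in Theorem \ref{three}(2) is optimal, since every depth $\ge n+4$ is realized under its hypotheses for each $n\ge3$; see \cite{CGS}. The configuration in Theorem \ref{three}(1) occurs for the algebra given by a loop $\alpha$ at $1$ and an arrow $\beta:1\to2$, with the relation $\alpha^2=0$. Here $K=S_2$ and $P=P_1$, and there are irreducible maps $K\to P\to L$ whose composite has depth five. This is the algebra $A(2,0)$ of \cite{CC1}.

\begin{thebibliography}{99}

\bibitem{AC} E. R. Alvares and F. U. Coelho, \emph{A note on the composite of two irreducible morphisms}, Comm. Algebra 37 (2009), 2097--2099.

\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem{BS} R. Bautista and S. O. Smal\o, \emph{Nonexistent cycles}, Comm. Algebra 11 (1983), 1755--1767.

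\bibitem{BG} K. Bongartz and P. Gabriel, \emph{Covering spaces in representation-theory}, Invent. Math. 65 (1982), 331--378.

\bibitem{Cha} C. Chaio, \emph{Degrees and compositions of irreducible morphisms in almost pre-sectional paths}, Algebr. Represent. Theory 17 (2014), 407--432.

\bibitem{CCT} C. Chaio, F. U. Coelho and S. Trepode, \emph{On the composite of two irreducible morphisms in radical cube}, J. Algebra 312 (2007), 650--667.

\bibitem{CGS} C. Chaio, V. Guazzelli and P. Suarez, \emph{On cycles of length three}, arXiv:2102.08216.

\bibitem{CLT} C. Chaio, P. Le Meur and S. Trepode, \emph{Degrees of irreducible morphisms and finite-representation type}, J. London Math. Soc. 84 (2011), 35--57.

\bibitem{CC1} V. Chust and F. U. Coelho, \emph{Leaps in the depth of compositions of irreducible morphisms}, arXiv:2507.08094.

\bibitem{CC2} V. Chust and F. U. Coelho, \emph{On Riedtmann's well-behaved functors and applications to composites of irreducible morphisms}, arXiv:2507.03121.

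\bibitem{CHR} W. Crawley-Boevey, D. Happel and C. M. Ringel, \emph{A bypass of an arrow is sectional}, Arch. Math. 58 (1992), 525--528.

\bibitem{Hos} M. Hoshino, \emph{DTr-invariant modules}, Tsukuba J. Math. 7 (1983), 205--214.

\bibitem{IT} K. Igusa and G. Todorov, \emph{A characterization of finite Auslander-Reiten quivers}, J. Algebra 89 (1984), 148--177.

\bibitem{Liu} S. Liu, \emph{Another characterization of tilted algebras}, Arch. Math. 104 (2015), 111--123.

\bibitem{Rie} C. Riedtmann, \emph{Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck}, Comment. Math. Helv. 55 (1980), 199--224.

\bibitem{Sko} A. Skowro\'nski, \emph{Regular Auslander-Reiten components containing directing modules}, Proc. Amer. Math. Soc. 120 (1994), 19--26.

\end{thebibliography}

\end{document}
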